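# Tight kernel bounds for hitting and packing paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** *d-Path Vertex Cover* asks whether $k$ vertices can meet all paths on $d$ vertices in a graph. Červený and Suchý asked whether it has a kernel with $O(k^2)$ edges for every fixed $d$. We determine the optimal exponent for every $d$, assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$: it is $2$ for $d\le7$ and $3$ for $d\ge8$. We give kernels with $O(k^2)$ and $O(k^3)$ edges in these two ranges, and we rule out compression to $O(k^{3-\varepsilon})$ bits for $d\ge8$. We prove the same lower bound for packing $k$ disjoint paths on $d\ge7$ vertices. Hence the exponent of the cubic kernel of Dell and Marx for that problem is optimal.

## 1. Introduction

A *$d$-path* is a path on $d$ vertices, not necessarily induced. Throughout, $d\ge2$ is fixed, and hidden constants may depend on it. A *solution* of a graph $G$ is a vertex set that meets every $d$-path, and $\tau(G)$ is the minimum size of a solution. We study two problems with input $(G,k)$ and parameter $k$.

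- **$d$-Path Vertex Cover ($d$-PVC):** is $\tau(G)\le k$?
- **$d$-Path Packing:** does $G$ contain $k$ vertex-disjoint $d$-paths?

A *compression* is a polynomial-time reduction to an arbitrary language whose output length is bounded in terms of $k$. A *kernel* is a compression to the same problem.

### Previous results

For $d=2,3$, $d$-PVC has kernels with $O(k)$ vertices [8, 12]. Červený, Choudhary and Suchý [3] gave kernels with $O(k^2)$ edges for $d=4,5$, and with $O(k^4)$ edges for every $d$. The best lower bound, inherited from Dell and van Melkebeek [6], excludes size $O(k^{2-\varepsilon})$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Both [3] and the conclusion of Červený and Suchý [4] ask whether $O(k^2)$ edges suffice for every $d$. The latter quotes an $O(k^3)$ kernel, but the bound proved in [3] is $O(k^4)$. That is also the bound reported in 2026 by Koana and Kumabe [7].

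For $d$-Path Packing, Dell and Marx [5] gave kernels with $O(k^{2.5})$ edges for $d=4$ and $O(k^3)$ edges for every $d$ (see also [7]). Their lower bound again excludes only size $O(k^{2-\varepsilon})$, and they left tight bounds open.

### New results

**Theorem 1.** $d$-PVC has a deterministic kernel with $O(k^2)$ vertices and edges if $d\le7$, and with $O(k^3)$ vertices and edges if $d\ge8$. Unless it decides the instance, the kernel outputs a subgraph of $G$ and the same $k$.

**Theorem 2.** For $d\ge8$ and $\varepsilon>0$, $d$-PVC has no compression to $O(k^{3-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

**Theorem 3.** For $d\ge7$ and $\varepsilon>0$, $d$-Path Packing has no compression to $O(k^{3-\varepsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, the optimal exponents of the kernel size are therefore as follows.

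| Problem | Previously known | This paper |
|---|---|---|
| $d$-PVC, $2\le d\le5$ | $2$ | |
| $d$-PVC, $d=6,7$ | between $2$ and $4$ | $2$ |
| $d$-PVC, $d\ge8$ | between $2$ and $4$ | $3$ |
| $d$-Path Packing, $d\ge7$ | between $2$ and $3$ | $3$ |

Theorem 2 also excludes kernels with near-linearly many vertices. In contrast, the more general $d$-Hitting Set problem has a randomized kernel with $O(k\log^3k)$ elements [10].

**Corollary 4.** Let $d\ge8$ and $\varepsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, $d$-PVC has no kernel with $O(k^{3/2-\varepsilon})$ vertices, and no kernel with $O(k^{2-\varepsilon})$ vertices and output parameter $O(k)$.

*Proof.* For the first claim, encode the kernel by its adjacency matrix and apply Theorem 2. For the second, a yes-instance with $N$ vertices and parameter $k'$ has at most $(k'+d)N$ edges, by the facts on depth-first search below. So we can either reject the kernel or encode it in $O(kN\log N)$ bits. ∎

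### Ideas and conventions

Like [5, 3], our kernel marks paths that serve "requests" in a depth-first search forest. It also uses a matching argument in the style of Thomassé's expansion lemma [11]. The main new ingredient is an exchange argument, Lemma 7. It shows that a constant number of marked paths per request suffices, in place of about $k$.

The lower bounds store an arbitrary table of $n^3$ bits in a graph in which one entry can be read with a budget of $n^{1+o(1)}$. We keep the rows of the table from interfering by a tree-shaped variant of the constructions of Behrend [1] and Ruzsa–Szemerédi [9]. Constructions of this kind were used for kernel lower bounds in [6].

We write $[m]=\{1,\dots,m\}$. Every vertex of a rooted forest counts as its own ancestor. We use the following facts about a depth-first search (DFS) forest of a graph with no $d$-path.

- Each vertex has fewer than $d$ ancestors.
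- The descendants of each vertex induce a connected subgraph.
- Each edge joins a vertex to one of its ancestors. Consequently, each path contains a vertex that is an ancestor of all its vertices.

## 2. The kernel

Greedily find a maximal family of disjoint $d$-paths. If it is empty, accept. If it has more than $k$ members, reject. Otherwise its vertex set $X$ is a solution with $|X|\le dk$. Let $F=G-X$, and fix a DFS forest $T$ of $F$. Put $\gamma=1$ if $d\le7$ and $\gamma=2$ if $d\ge8$.

**Proposition 5.** For each $x\in X$, one can delete edges between $x$ and $F$ in polynomial time so that $O(|X|^\gamma)$ such edges remain and $\tau$ is unchanged.

Sections 2.1 and 2.2 prove this for a fixed $x$.

### 2.1 Pieces and requests

Call $K\subseteq V(F)$ *closed* if it contains all ancestors of its vertices. For closed $K$, each component of $F-K$ consists of one vertex, its *root*, together with all descendants of that vertex.

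A *piece* is a component of $F-K$ that is adjacent to $x$ in $G$. A *terminal* is a vertex of $X\cup K$. All neighbours of a piece are terminals, and those in $K$ are proper ancestors of its root.

A *request* is a pair $(E,\ell)$, where $\ell\in[d-1]$ and $E$ is a set of terminals, called its *ends*, of one of the following kinds:

1. $E=\{v\}$ for a terminal $v$;
2. $E=\{x,v\}$ for a terminal $v\ne x$;
3. only when $d\ge8$: $E=\{u,v\}$ for distinct $u,v\in X\setminus\{x\}$.

A piece $C$ *serves* $(\{v\},\ell)$ if $G$ has a path that starts at $v$ and has exactly $\ell$ further vertices, all in $C$. It serves $(\{u,v\},\ell)$ if $G$ has a $u$–$v$ path with exactly $\ell$ inner vertices, all in $C$. A request is *live* if some piece serves it.

For $K=\emptyset$ there are $N_0=O(|X|^\gamma)$ requests. Each vertex added to $K$ creates fewer than $2d$ new requests, and it is an end of each of them.

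**Lemma 6.** For every constant $c$, one can compute in polynomial time a closed set $K$ of size $O(N_0)$ and assign to each live request $c$ pieces that serve it, with no piece assigned twice.

*Proof.* Start with $K=\emptyset$ and proceed in rounds. In each round, form a bipartite graph with $c$ copies of each live request on one side and the pieces on the other. Join each copy to the pieces that serve it, and compute a maximum matching. If all copies are matched, stop.

Otherwise let $A$ be the set of copies reachable by alternating paths from unmatched copies. The set $N(A)$ of adjacent pieces is nonempty, and each of its members is matched to a copy in $A$. Add the root of each piece in $N(A)$ to $K$, and *charge* it to the request to which that piece is matched. The set $K$ stays closed and grows, so the process terminates.

Fix a request. Each piece that serves it after a round is contained in a piece that served it before the round. So the minimum depth of the root of a serving piece never decreases. In a round where the request is charged, it is charged at most $c$ times, and all pieces serving it lose their roots. After such a round, either this minimum depth has increased or the request is no longer live. Hence each request is charged at most $cd$ times in total.

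A vertex charged to a request created by $v\in K$ is the root of a piece adjacent to $v$, so it is deeper than $v$. If $n_i$ is the number of vertices at depth $i$ in the final set $K$, then
$$n_i\le cd\Bigl(N_0+2d\sum_{j<i}n_j\Bigr).$$
There are fewer than $d$ depths, so $|K|=O(N_0)$. ∎

### 2.2 The exchange argument

Put $\rho=2d^2$. Choose an integer $t_0$ with $\sum_{t=1}^{t_0}1/t>2\rho^2$, and apply Lemma 6 with
$$c=16\rho t_0 .$$
For each live request and each piece assigned to it, fix one path showing that the piece serves the request. Call these paths *witnesses*. Distinct witnesses use distinct pieces.

Obtain $G'$ from $G$ by deleting every edge between $x$ and a piece that lies on no witness. All witnesses are paths of $G'$. At most $|K|+c(N_0+2d|K|)=O(N_0)$ edges between $x$ and $F$ remain. Pieces and live requests continue to be defined with respect to $G$.

Since $G'\subseteq G$, the next lemma proves Proposition 5.

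**Lemma 7.** Every minimum solution $S$ of $G'$ is a solution of $G$.

*Proof.* If $x\in S$, then $G-S=G'-S$. So assume $x\notin S$.

Call a live request *broken* if its ends avoid $S$ and more than $c/2$ of its witnesses meet $S$. A live request whose ends avoid $S$ and which is not broken has at least $c/2>d$ witnesses avoiding $S$. A $d$-path meets at most $d$ pieces, so:

> **(W)** For any $d$-path $Q$, such a request has a witness that avoids $S$ and all pieces that meet $Q$.

**If no request is broken, then $S$ is a solution of $G$.** Suppose $Q$ is a $d$-path in $G-S$, chosen with as few deleted edges as possible. It contains a deleted edge $xu$. Follow $Q$ from $x$ through $u$ until the next terminal or the end of $Q$. This subpath shows that the piece containing $u$ serves a request whose ends lie on $Q$. By (W), we can replace the subpath by a witness of that request. The result is a $d$-path in $G-S$ with fewer deleted edges, a contradiction.

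**No request is broken.** Suppose that $m\ge1$ requests are broken. We construct a solution of $G'$ smaller than $S$.

Let $Z$ consist of $x$ and all ends of broken requests. Then $|Z|\le3m$. The witnesses of the broken requests give a set $D\subseteq S$ of $M=mc/2$ vertices that lie in pairwise distinct pieces. Write $C_e$ for the piece containing $e\in D$.

Call a terminal *free* if it lies outside $S\cup Z$. A request with a free end is not broken.

*Case $d\le7$.* Suppose that two distinct free terminals $z,z'$ are each adjacent to a piece. Pieces are connected and adjacent to $x$ in $G$, so some requests $(\{x,z\},\ell)$ and $(\{x,z'\},\ell')$ are live. Take two witnesses of each that avoid $S$. They form two cycles in $G'-S$ that have at least four vertices each and share only $x$. Their union contains a $7$-path, which is impossible.

So the set $Z'$ of free terminals adjacent to pieces has size at most one. The set $S'=(S\setminus D)\cup Z\cup Z'$ contains all neighbours of all pieces. A $d$-path of $G'-S'$ would contain some $e\in D$, and so it would lie inside $C_e\subseteq F$. This is impossible, so $S'$ is a solution of $G'$. But $|S'|\le|S|-M+3m+1<|S|$, a contradiction.

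*Case $d\ge8$.* We first prove two claims.

*Claim 1. Each piece has fewer than $2d$ free neighbours.*

A piece has fewer than $d$ neighbours in $K$. Suppose it has $d$ free neighbours $v_1,\dots,v_d\in X$. For each $i<d$, some request with ends $\{v_i,v_{i+1}\}$ is then live and has a witness avoiding $S$. These witnesses use distinct pieces, so together they form a path on more than $d$ vertices in $G'-S$. This contradiction proves the claim.

*Claim 2. If $e\in D$, then no $d$-path $Q$ of $G'-Z$ satisfies $V(Q)\cap S=\{e\}$.*

Suppose $Q$ does. Let $P$ be the maximal subpath of $Q$ that contains $e$ and lies in $C_e$, and let $p=|V(P)|$. Since $F$ has no $d$-path, $P\ne Q$. Thus $P$ has one or two neighbours along $Q$, and they are free terminals.

If there is just one, say $z$, then the request $(\{z\},p)$ is live. By (W), we can replace $P$ using a witness of this request. This gives a $d$-path in $G'-S$, a contradiction.

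Suppose there are two, $z_1$ and $z_2$. Take a shortest path from $x$ to $P$ in $G[C_e\cup\{x\}]$, and continue it along $P$ to $z_i$. This gives an $x$–$z_i$ path with, say, $\ell_i$ inner vertices, all in $C_e$. The two paths together cover $P$, so $\ell_1+\ell_2\ge p$.

Both requests $(\{x,z_i\},\ell_i)$ are live. By (W), each has a witness that avoids $S$ and all pieces meeting $Q$. Since $x\in Z$, the path $Q$ avoids $x$. We can therefore replace $z_1Pz_2$ by the union of these two witnesses. The result is a path on more than $d$ vertices in $G'-S$. This contradiction proves the claim.

By Claim 2, once $Z$ is added to $S$, any single vertex of $D$ can be removed from $S$. We now find many vertices that can be removed together.

The graph $H=G'-(S\cup Z)$ has no $d$-path. Fix a DFS forest of $H$. For $e\in D$, let $B_e$ be the set of all ancestors, in this forest, of the free neighbours of $C_e$. Claim 1 gives $|B_e|\le\rho$.

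Let $Y_t$ be the set of vertices that lie in $B_e$ for more than $t$ choices of $e$. Then
$$\sum_{t\ge1}|Y_t|\le\sum_{e\in D}|B_e|\le\rho M .$$
By the choice of $t_0$, some $t\in[t_0]$ satisfies $|Y_t|\le M/(2\rho t)$. Fix this $t$.

Each set $B_e\setminus Y_t$ meets at most $\rho(t-1)$ of the others. So we can greedily choose $I\subseteq D$ with $|I|\ge M/(\rho t)$ such that the sets $B_e\setminus Y_t$, $e\in I$, are pairwise disjoint. Put
$$S'=(S\setminus I)\cup Z\cup Y_t .$$
Then
$$|S'|-|S|\le3m-\frac{M}{2\rho t}\le3m-\frac{mc}{4\rho t_0}=-m<0 .$$

It remains to show that $S'$ is a solution of $G'$. Suppose $Q$ is a $d$-path in $G'-S'$. It meets $S$, and only in vertices of $I$. By Claim 2 it contains at least two of them. Choose two, $e$ and $f$, with no other vertex of $I$ between them on $Q$.

Since $C_e\ne C_f$, there is a terminal between $e$ and $f$. Let $z$ be the first and $z'$ the last such terminal. They are free neighbours of $C_e$ and $C_f$, respectively. The subpath of $Q$ from $z$ to $z'$ lies in $H-Y_t$, and it contains a common ancestor of $z$ and $z'$. That ancestor belongs to $(B_e\cap B_f)\setminus Y_t$, contrary to the choice of $I$.

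So $S'$ is a solution of $G'$ smaller than $S$, a contradiction. ∎

### 2.3 Proof of Theorem 1

Apply Proposition 5 once to each $x\in X$ in turn. This changes neither $F$ nor $T$, and it leaves $O(k^{\gamma+1})$ edges between $X$ and $F$. Let $W$ consist of the ends of these edges in $F$ and all their ancestors. Then $|W|=O(k^{\gamma+1})$.

What remains is a standard pruning step. Delete every tree of $T$ that is disjoint from $W$. Such a tree spans a component of the current graph that has no $d$-path.

For $v\in V(F)\setminus W$, the set $T_v$ of descendants of $v$ is disjoint from $W$, and all its neighbours are proper ancestors of $v$. Call siblings $v,v'\notin W$ *equivalent* if there is an isomorphism $F[T_v]\to F[T_{v'}]$ that preserves adjacency to each of their proper ancestors. Whenever there are $2d+1$ equivalent siblings, delete $T_v$ for one of them.

This preserves $\tau$. Let $S$ be a minimum solution of the smaller graph. It has fewer than $d$ vertices in the other $2d$ subtrees, since otherwise replacing those vertices by the proper ancestors of $v$ would give a smaller solution. So more than $d$ of these subtrees avoid $S$. Suppose a $d$-path of the larger graph avoids $S$. Then one of the subtrees avoids both $S$ and the path. Moving the part of the path in $T_v$ into that subtree gives a $d$-path of the smaller graph that avoids $S$, a contradiction.

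Apply the rule exhaustively to the children of each vertex, from the deepest vertices upwards. By induction over the fewer than $d$ levels, each $T_v$ with $v\notin W$ has bounded size when its parent is processed. Hence there are boundedly many equivalence classes of siblings, and equivalence can be tested by brute force.

In the end $F$ has $O(|W|)$ vertices and therefore $O(|W|)$ edges. There are $O(k^2)$ edges inside $X$. The total size is $O(k^{\gamma+1})$. ∎

## 3. Tools for the lower bounds

We use the following standard criterion. It is due to Dell and van Melkebeek [6]; see also [5, Lemma 2.1] and, for compressions, [2].

**Composition criterion.** Let $\mathcal Q$ be a parameterized problem. Suppose a polynomial-time algorithm maps any $t$ 3-CNF formulas of size at most $s$ to an instance of $\mathcal Q$ with parameter at most $t^{1/3+o(1)}s^{O(1)}$. Suppose this instance is a yes-instance exactly when some formula is satisfiable. Then $\mathcal Q$ has no compression to $O(k^{3-\varepsilon})$ bits, for any $\varepsilon>0$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

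To give a vertex $v$ an *arm of order $\ell$* means to make $v$ an end of a path on $\ell$ vertices whose other vertices are new and have no further neighbours. The arm includes $v$.

### 3.1 From formulas to ternary relations

Given $t$ formulas, let $b\ge2$ be the least integer with $t\le2^{3b^2-1}$. Put
$$h=b^2,\qquad \Sigma=\{0,1\}^h,\qquad n=|\Sigma|=t^{1/3+o(1)} .$$
By repeating formulas and renaming variables, assume that the formulas are $\varphi_\sigma$ for $\sigma\in\{0,1\}^{3h-1}$, all over the same $s$ variables.

Let $\mathcal C$ be the set of all $O(s^3)$ clauses with at most three literals over these variables. Identify $\Sigma^3$ with $\{0,1\}^{3h}$. For $C\in\mathcal C$ define
$$R_C=\{0^{3h}\}\cup\{1\sigma : C\text{ is not a clause of }\varphi_\sigma\}\subseteq\Sigma^3 .$$
Let $\xi=(\sigma,\alpha)$, where $\alpha\in\{0,1\}^s$ is an assignment. Put $\theta_C(\xi)=0^{3h}$ if $\alpha$ satisfies $C$, and $\theta_C(\xi)=1\sigma$ otherwise. Then $\theta_C(\xi)\notin R_C$ exactly when $C$ is a clause of $\varphi_\sigma$ that $\alpha$ falsifies. Hence
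$$\text{some formula is satisfiable}\iff\exists\xi\ \forall C\in\mathcal C:\ \theta_C(\xi)\in R_C. \tag{1}$$

### 3.2 A system of labels

Split each $a\in\Sigma$ into $b$ blocks of $b$ bits, and regard it also as a vector in $\{0,\dots,2^b-1\}^b$. For $j\in[h]$, let $v_j(a)$ be the vector that agrees with $a$ in the first $\lfloor j/b\rfloor$ coordinates and is zero in the others. Let $\operatorname{tail}_j(a)$ be the string of bits of $a$ in positions $b\lfloor j/b\rfloor+1,\dots,j$. Together, $v_j(a)$ and $\operatorname{tail}_j(a)$ encode exactly the first $j$ bits of $a$.

Put $w=3d$. The *level* of an integer $\mu\in[hw]$ is $\lceil\mu/w\rceil$. For $y,a\in\Sigma$ and $\mu$ of level $j$, define the *label*
$$\lambda_\mu(y,a)=\bigl(\mu,\ \ y+\mu\,v_j(a),\ \ \|v_j(a)\|^2,\ \ \operatorname{tail}_j(a)\bigr),$$
where the sum is taken in $\mathbb Z^b$ and the norm is Euclidean. Let $\Lambda_y=\{\lambda_\mu(y,a):\mu\in[hw],\ a\in\Sigma\}$ and $\Lambda=\bigcup_y\Lambda_y$.

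**Lemma 8.**

1. $|\Lambda|\le n^{1+o(1)}$.
2. If $\mu$ has level $j$, then $\lambda_\mu(y,a)=\lambda_\mu(y,a')$ exactly when $a$ and $a'$ agree in their first $j$ bits.
3. If $y'\ne y$, then for every $a$, at most one of the labels $\lambda_\mu(y',a)$, $\mu\in[hw]$, lies in $\Lambda_y$.
4. Given $\lambda\in\Lambda$ and $y$, one can decide whether $\lambda\in\Lambda_y$ in time $h^{O(1)}$.

*Proof.* Counting the possible values of the four entries gives
$$|\Lambda|\le hw\cdot\bigl((hw+1)2^b\bigr)^b\cdot b4^b\cdot2^b=n\cdot2^{O(b\log b)} .$$
This proves part 1. Part 2 follows from the definition.

For part 3, put $\delta=y'-y\ne0$. Suppose $\lambda_\mu(y',a)=\lambda_\mu(y,a')$, where $\mu$ has level $j$. The second entries give $v_j(a')=v_j(a)+\delta/\mu$. Hence $\delta$ is supported on the first $\lfloor j/b\rfloor$ coordinates, and so $\langle\delta,v_j(a)\rangle=\langle\delta,a\rangle$. Equality of the third entries now gives
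$$2\mu\langle\delta,a\rangle+\|\delta\|^2=0 .$$
Since $\delta\ne0$, at most one $\mu$ satisfies this equation.

For part 4, subtract $y$ from the second entry and divide by $\mu$. Check that the result has the form $v_j(a)$ and has the squared norm given by the third entry. ∎

## 4. The lower bound for hitting paths

In this section $d\ge8$.

### 4.1 A gadget for a ternary relation

For $R\subseteq\Sigma^3$ we define a graph $\Gamma_R$. It has a vertex $e_{y,a}$, called a *cell*, for all $y,a\in\Sigma$. It also has the following vertices, called *ports*.

- **Labels.** Each $\lambda\in\Lambda$ is a vertex. The cell $e_{y,a}$ is adjacent to $\lambda_\mu(y,a)$ for all $\mu\in[hw]$.
- **Hubs.** For each $x\in\Sigma$ there is a vertex $p_x$. It is adjacent to $e_{y,a}$ exactly when $(x,y,a)\notin R$.
- **Readers.** For each $y\in\Sigma$ there is a vertex $q_y$ with an arm of order $d-2$. It is adjacent to $e_{y,a}$ for all $a$.
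- **Guards.** For each $y\in\Sigma$, $j\in[h]$ and $\beta\in\{0,1\}$, there are $dh$ guards of *type* $(y,j,\beta)$. Each has an arm of order $d-1$ and is adjacent to all $e_{y,a}$ such that the $j$th bit of $a$ is $\beta$.

There are $n^{1+o(1)}$ ports. For $\theta=(x,y,r)\in\Sigma^3$, call the following ports *open*:

- $p_x$ and $q_y$;
- the labels in $\Lambda_y$ other than the labels $\lambda_\mu(y,r)$, $\mu\in[hw]$;
- the guards of the types $(y,j,\beta)$ in which $\beta$ differs from the $j$th bit of $r$.

All other ports are *closed*. Let $\Gamma_R[\theta]$ be obtained from $\Gamma_R$ by deleting the closed ports.

**Lemma 9.** We have $\tau(\Gamma_R[\theta])\ge n-1$, with equality exactly when $\theta\in R$.

*Proof.* Let $\theta=(x,y,r)$ and $S_0=\{e_{y,a}:a\ne r\}$, so $|S_0|=n-1$.

**$S_0$ is a solution exactly when $\theta\in R$.** If $\theta\notin R$, then the arm of $q_y$, followed by $e_{y,r}$ and $p_x$, is a $d$-path that avoids $S_0$.

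Suppose $\theta\in R$, and consider $\Gamma_R[\theta]-S_0$. No open guard is adjacent to a remaining cell. The only neighbour of $e_{y,r}$ is $q_y$, and $q_y$ is adjacent to no other remaining cell. So $e_{y,r}$ and all remaining arm vertices lie in components with fewer than $d$ vertices.

The other vertices are $p_x$, the open labels, and the cells $e_{y',a}$ with $y'\ne y$. By Lemma 8(3), each such cell is adjacent to at most one open label. Without $p_x$, this part of the graph is therefore a forest of stars, whose paths have at most three vertices. With $p_x$, its paths have at most $3+1+3=7<d$ vertices. So $S_0$ is a solution.

**No other set of size at most $n-1$ is a solution.** Let $S$ be a solution with $|S|\le n-1$. Put $J=\{a\ne r:e_{y,a}\notin S\}$, and suppose that $J\ne\emptyset$. The set $S$ contains $n-1-|J|$ cells of $S_0$, so
$$S\text{ contains at most }|J|\text{ vertices that are not cells.} \tag{2}$$

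Take $a\in J$. It differs from $r$ in some bit, so $e_{y,a}$ is adjacent to at least $dh$ open guards. Each of their arms forms a $d$-path with $e_{y,a}$. Hence $S$ contains at least $dh$ vertices on arms of guards.

Call a binary string *heavy* if it is not a prefix of $r$ and is a prefix of at least $d$ members of $J$. Let $g$ be the number of heavy strings.

Consider a heavy string $u$ of length $j$. By Lemma 8(2), the $w$ labels $\lambda_\mu(y,a)$ with $\mu$ of level $j$ are the same for all $a$ that extend $u$, and they are open. At least $d$ cells outside $S$ are adjacent to all of them. Since $K_{d,d}$ contains a $d$-path, at least $w-d=2d$ of these labels lie in $S$. Distinct heavy strings give disjoint sets of labels. Together with (2), this shows
$$|J|\ge dh+2dg .$$

On the other hand, map each $a\in J$ to its shortest prefix that is neither heavy nor a prefix of $r$. Such a prefix exists, since $a$ itself qualifies. Removing its last bit gives a heavy string or a proper prefix of $r$. Each heavy string has two extensions by one bit. Each of the $h$ proper prefixes of $r$ has just one such extension that is not a prefix of $r$. So the map takes at most $h+2g$ values, each at most $d-1$ times. Thus $|J|\le(d-1)(h+2g)$, a contradiction.

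Hence $J=\emptyset$ and $S=S_0$. ∎

### 4.2 Controlling the ports

A solution might spend a few extra vertices on breaking the control mechanism in order to save many vertices in the gadgets. The next lemma prevents this by replicating the shared variables and giving each port its own circuit.

**Lemma 10.** Let $\Gamma$ be a graph with a set of vertices called ports, and let $B$ be an integer with $0\le B\le|V(\Gamma)|$. For each port $\pi$, let $f_\pi$ be a Boolean circuit with input $\xi\in\{0,1\}^m$, where $m\ge1$. Put $\Gamma[\xi]=\Gamma-\{\pi:f_\pi(\xi)=0\}$. One can construct in polynomial time an instance $(G,k)$ with
$$k=O\Bigl(m(B+1)+\sum_\pi|f_\pi|\Bigr)$$
such that $\tau(G)\le k$ exactly when $\tau(\Gamma[\xi])\le B$ for some $\xi$.

*Proof.* Encode each circuit, gate by gate, as a CNF formula $\psi_\pi$ of size $O(|f_\pi|)$. Its variables are the shared variables $\xi$ and some private variables, one of which is $o_\pi$. Given values of $\xi$ and $o_\pi$, the formula can be satisfied exactly when $o_\pi=f_\pi(\xi)$.

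Build a graph $H$ as follows.

- For each literal $L$ take a set $V_L$ of vertices. It has size $B+1$ if the variable of $L$ is shared, and size $1$ otherwise. We put $V_{\neg o_\pi}=\{\pi\}$. All other vertices are new.
- For each variable $z$, join $V_z$ completely to $V_{\neg z}$.
- For each clause of each $\psi_\pi$, add a clique with one new vertex for each literal $L$ of the clause. Join that vertex to all of $V_L$.

Let $G$ be $\Gamma\cup H$ with an arm of order $d-1$ at each new vertex of $H$. Put $k=k_0+B$, where
$$k_0=\sum_{\text{variables }z}|V_z|+\sum_{\text{clauses }C}(|C|-1).$$

Suppose $\tau(\Gamma[\xi])\le B$. Extend $\xi$ to an assignment that satisfies every $\psi_\pi$. Take $V_L$ for each true literal $L$. From each clause clique, take all vertices except one whose literal is true. This gives a vertex cover of $H$ of size $k_0$, and the ports in it are exactly those with $f_\pi(\xi)=0$. Deleting it from $G$ leaves $\Gamma[\xi]$ and some components with fewer than $d$ vertices. So $\tau(G)\le k$.

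Conversely, let $S$ be a solution of $G$ with $|S|\le k$. Every $d$-path that meets one of the added arms contains the vertex of $H$ on that arm. So we may assume that $S$ meets these arms only in vertices of $H$. Every edge of $H$ has a new end and forms a $d$-path with the arm of that end. Hence $S$ covers all edges of $H$.

It follows that $S$ contains one of $V_z,V_{\neg z}$ for each variable $z$, and all but at most one vertex of each clause clique. Choose one such set for each variable, and $|C|-1$ such vertices for each clause $C$. This accounts for $k_0$ vertices of $S$. Let $S_1$ be the rest of $S$, so $|S_1|\le B$. For a shared variable $z$, the set $S$ therefore contains exactly one of $V_z,V_{\neg z}$ in full. Declare that literal true. This defines $\xi$.

The *block* of a port $\pi$ consists of the clause cliques of $\psi_\pi$ and the vertices for its private literals. Blocks are pairwise disjoint, and each meets $\Gamma$ only in its own port.

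Suppose the block of $\pi$ avoids $S_1$. Then $S$ selects exactly one literal of each private variable of $\psi_\pi$. Moreover, each clause clique has a vertex outside $S$, and the set $V_L$ joined to that vertex lies in $S$. So the selected literals satisfy $\psi_\pi$. Therefore $\pi\in S$ exactly when $f_\pi(\xi)=0$.

Thus every vertex of $S$ in $\Gamma[\xi]$ is either a non-port that belongs to $S_1$, or a port whose block meets $S_1$. Hence $S\cap V(\Gamma[\xi])$ is a solution of $\Gamma[\xi]$ of size at most $|S_1|\le B$. ∎

### 4.3 Proof of Theorem 2

Let $\Gamma$ be the disjoint union of the graphs $\Gamma_{R_C}$, $C\in\mathcal C$, and put $B=|\mathcal C|(n-1)$. For a port $\pi$ of $\Gamma_{R_C}$, let $f_\pi(\xi)=1$ exactly when $\pi$ is open for $\theta_C(\xi)$. By Lemma 8(4), we can construct a circuit of size $(h+s)^{O(1)}$ for each $f_\pi$.

By Lemma 9, $\tau(\Gamma[\xi])\le B$ exactly when $\theta_C(\xi)\in R_C$ for every $C$. By (1), the instance produced by Lemma 10 is a yes-instance exactly when some input formula is satisfiable. The construction takes polynomial time, and
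$$k\le n^{1+o(1)}s^{O(1)}=t^{1/3+o(1)}s^{O(1)} .$$
The composition criterion applies. ∎

## 5. The lower bound for packing paths

In this section $d\ge7$.

### 5.1 Pairing systems

A *pairing system* is a bipartite graph between *nodes* and *connectors*. The nodes are divided into four classes $U,U',V,V'$ with $|U|=|U'|$ and $|V|=|V'|$. Each connector has at most one neighbour in $U$ and at most one in $U'$. We call $U$ and $U'$ *complementary*, and likewise $V$ and $V'$.

A *pairing* partitions all nodes into pairs from complementary classes and assigns to each pair a connector adjacent to both its nodes. Distinct pairs must receive distinct connectors.

**Lemma 11.** Given a pairing system with $2k$ nodes, one can construct in polynomial time a graph that has $k$ disjoint $d$-paths exactly when the system has a pairing.

*Proof.* Give each node $p$ an arm of order $\ell(p)$, where $\ell$ equals $3,\ d-4,\ 2,\ d-3$ on $U,U',V,V'$, respectively. In a pairing, each pair forms a $d$-path with its two arms and its connector, and these paths are disjoint.

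Conversely, a path with at most one node has at most $d-2$ vertices. So $k$ disjoint $d$-paths contain exactly two nodes each and cover all nodes.

A path with exactly two nodes $p,q$ joins them through one connector. Beyond each node it can continue only into that node's arm or to one more connector. Since $\ell\ge2$, the path has at most $\ell(p)+1+\ell(q)$ vertices. Hence $\ell(p)+\ell(q)\ge d-1$ for each of the $k$ paths. The sum of $\ell$ over all nodes is $k(d-1)$, so equality holds for each path.

For $d\ge8$ the four orders are distinct, so $p$ and $q$ lie in complementary classes. For $d=7$ the only other possibility is that both lie in $U$ or both lie in $U'$. Such nodes have no common connector. ∎

### 5.2 A gadget for a ternary relation

For $R\subseteq\Sigma^3$, take connectors $e_{y,a}$ for all $y,a\in\Sigma$. Take the following nodes, again called ports:

- the labels $\lambda_{hw-1}(y,a)$, in class $U$;
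- the labels $\lambda_{hw}(y,a)$, in class $U'$;
- a node $p_x$ in class $V$ for each $x\in\Sigma$;
- a node $q_y$ in class $V'$ for each $y\in\Sigma$.

Equal labels are the same node, so there are $n^{1+o(1)}$ ports. Join $e_{y,a}$ to its two labels, to $q_y$, and to every $p_x$ with $(x,y,a)\in R$.

For $\theta=(x,y,r)$, the *open* ports are $p_x$, $q_y$, and the two labels of each $e_{y,a}$ with $a\ne r$. Both $hw-1$ and $hw$ have level $h$. By Lemma 8(2), there are exactly $n-1$ open ports in each of $U$ and $U'$.

**Lemma 12.** The open ports can be paired using the connectors of the gadget exactly when $\theta\in R$.

*Proof.* By Lemma 8(2) and (3), the only connectors adjacent to two open labels are the $n-1$ connectors $e_{y,a}$ with $a\ne r$. They pair the open labels, and all of them are needed to do so. The only connector left for $q_y$ is $e_{y,r}$, which is adjacent to $p_x$ exactly when $\theta\in R$. ∎

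### 5.3 Proof of Theorem 3

Take disjoint gadgets for the relations $R_C$, $C\in\mathcal C$. For a port $\pi$ in the gadget for $R_C$, let $f_\pi(\xi)$ indicate whether $\pi$ is open for $\theta_C(\xi)$. By Lemma 8(4), these functions have circuits of size $(h+s)^{O(1)}$.

Encoding the circuits gives a 3-CNF formula $\Phi$ of size $n^{1+o(1)}s^{O(1)}$. Its variables are $\xi$, one variable $o_\pi$ for each port, and auxiliary variables. Every $\xi$ extends to a satisfying assignment, and every satisfying assignment has $o_\pi=f_\pi(\xi)$ for all $\pi$. By repeating literals, assume that each clause has exactly three.

A *link* between two nodes of complementary classes is a new connector adjacent to just these two nodes. It is *red* if the classes are $U,U'$, and *blue* if they are $V,V'$. To *merge* a red link and a blue link, identify their connectors. The merged connector can serve either of the two original pairs, but not both, and it can serve no other pair. Each link will be merged at most once.

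We add three kinds of components.

**Variables.** For each variable of $\Phi$, add an even cycle of red links and an even cycle of blue links, on new nodes. Each cycle has two perfect matchings, whose links we call *true* and *false*, respectively. Merge one true link of each cycle with one false link of the other. A pairing then uses the true links of both cycles or the false links of both, and this defines the value of the variable.

To *condition* a link on a literal, merge it with an unmerged link of the opposite colour from that variable's cycles, chosen among the links that are used when the literal is false. The conditioned link is then available exactly when the literal is true. Cycles of length $2j+4$ suffice for a variable that is used in $j$ conditions.

**Clauses.** For each clause, add a $K_{3,3}$ of blue links on six new nodes. Condition the three links at one of these nodes on the three literals of the clause. The six nodes can be paired exactly when the clause is satisfied.

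**Ports.** The number of closed ports in each class does not depend on $\xi$. For each class, add that many new nodes in the complementary class, and call them its *absorbers*. For each port $\pi$, add a node $\pi'$ in the complementary class and a node $\pi''$ in the class of $\pi$. Then add:

- a link $\pi\pi'$, conditioned on $\neg o_\pi$;
- a link $\pi'\pi''$, conditioned on $o_\pi$;
- links from $\pi''$ to all absorbers of the class of $\pi$.

The result is a pairing system. Every connector has at most one neighbour in each of $U$ and $U'$. Complementary classes have equal sizes, because each of the following groups is balanced: each cycle, each $K_{3,3}$, each pair $\{\pi',\pi''\}$, the open ports, and the closed ports together with the absorbers.

A pairing determines a satisfying assignment of $\Phi$, and hence a value of $\xi$. The node $\pi'$ is paired with $\pi$ exactly when $\pi$ is closed. So the open ports are paired inside their gadgets, and Lemma 12 gives $\theta_C(\xi)\in R_C$ for all $C$.

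Conversely, suppose that $\theta_C(\xi)\in R_C$ for all $C$. Extend $\xi$ to a satisfying assignment of $\Phi$, and pair the variable and clause nodes accordingly. Pair the open ports by Lemma 12. For each open port $\pi$, pair $\pi'$ with $\pi''$. For each closed port $\pi$, pair $\pi$ with $\pi'$, and pair $\pi''$ with an unused absorber. This is a pairing.

By (1), the system has a pairing exactly when some input formula is satisfiable. It has at most $t^{1/3+o(1)}s^{O(1)}$ nodes and is built in polynomial time. Lemma 11 and the composition criterion complete the proof. ∎

## 6. Remaining questions

Theorems 1 and 2 determine the exponent of the total kernel size of $d$-PVC for every $d$. They do not determine the optimal number of vertices for $d\ge4$. For $d$-Path Packing, the size exponent remains open for $d\in\{4,5,6\}$. We have made no attempt to optimize the dependence of our kernel on $d$.
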